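\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\pscm}[1]{\mathcal R^+(#1)}
\newcommand{\pscmt}[1]{\mathcal R^+_0(#1)}

\begin{document}

\title[A short proof of the quasifibration theorem]{A short proof of the
quasifibration theorem for positive scalar curvature metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chernysh's theorem that restricting positive scalar
curvature metrics to the boundary of a manifold is a quasifibration. The proof
uses one stretching of the collar and the openness of the curvature condition,
and it contains no curvature estimate. It also shows that the restriction map
is a Hurewicz fibration.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

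This note gives an elementary proof of the main theorem of \cite{Che06}.

Let $M$ be a compact smooth manifold with a fixed collar
$\partial M\times(-1,0]\subset M$, and let $t$ be the collar coordinate. We
abbreviate ``positive scalar curvature'' to psc. Write $\pscm{\partial M}$ for
the space of psc metrics on $\partial M$, and $\pscm{M}$ for the space of psc
metrics on $M$ that have the form $h+dt^2$ on some neighborhood of
$\partial M$. The neighborhood may depend on the metric. Both spaces carry the
$C^\infty$ topology, given by the $C^k$-norms $\|\cdot\|_k$, and so they are
metrizable. Sending a metric to its boundary value $h$ defines a continuous map
\[
\rho\colon\pscm{M}\rightarrow\pscm{\partial M},
\]
whose image is denoted by $\pscmt{\partial M}$.

A surjection $p\colon E\rightarrow B$ is a quasifibration in the sense of Dold
and Thom \cite{DT58} if $p_*\colon\pi_i(E,p^{-1}(b),e)\rightarrow\pi_i(B,b)$ is
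bijective for all $b\in B$, $e\in p^{-1}(b)$ and $i\ge 0$. As usual, the
condition for $i=0$ is read over each path component of $B$, where it says that
every point of $E$ can be joined to the fiber. A map is a Serre fibration if it
has the homotopy lifting property for discs, and a Hurewicz fibration if it has
this property for all spaces. A surjective Serre fibration is a
quasifibration: see \cite[Theorem 4.41]{Hat02} for $i\ge1$, and lift paths for
$i=0$.

\begin{thm}[Chernysh, Ebert--Frenck]\label{main}
The map $\rho\colon\pscm{M}\rightarrow\pscmt{\partial M}$ is a Serre fibration.
In particular, it is a quasifibration.
\end{thm}

Chernysh \cite{Che06} proved the second assertion. He replaces the paths in the
homotopy fiber by smooth ones, shows by a curvature computation that a smooth
path gives a psc metric on a long enough cylinder, chooses the length
continuously, and attaches the cylinder to $M$. Ebert and Frenck
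\cite[Theorem 1.1]{EF21} obtained the first assertion, with a colimit topology
on $\pscm{M}$ (see Remark~\ref{colim}). They follow the same idea, relying on a
formula for the scalar curvature of $h_t+dt^2$ and on a parametrized form of
Gajer's lemma \cite{Gaj87} that this metric is psc when $h_t$ is a slowly
varying path of psc metrics. Frenck and Korda\ss{} \cite{FK20} treat other
curvature conditions. For applications of the theorem see \cite{BERW17,FK26}.

The proof below needs no smoothing of paths, no curvature formula, no form of
Gajer's lemma and no choice of a length. To move the boundary value of $g$ to a
nearby metric $h$, we add $h-\rho(g)$ to $g$ with a fixed cutoff function. The
result is psc if $h$ is close enough to $\rho(g)$, but how close depends on
$g$. If the collar is first stretched by one unit, the cutoff lies in the
product region, and how close depends only on $\rho(g)$. However, we must not
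stretch when $h=\rho(g)$, because a lift has to start at the given metric. So
we let a Urysohn function switch the stretching on while the added term is
still too small to matter; see Lemma~\ref{slice}. A homotopy is then lifted in
short steps.

The stretching of the collar is taken from \cite[Lemma 2.2]{Che06}. The map
constructed in Lemma~\ref{slice} is a slicing function in the sense of Hurewicz
and Steenrod \cite{HS41} and Fox \cite{Fox43}, and the stepwise lifting is
their classical argument (see also \cite{Hur55}). Using openness to lift a
homotopy for a short time is familiar from Gromov's microflexibility
\cite{Gro86}. The contribution of this note is the construction of the slicing
function.

A few more lines give a stronger conclusion.

\begin{thm}\label{hur}
The map $\rho\colon\pscm{M}\rightarrow\pscmt{\partial M}$ is a Hurewicz
fibration. Consequently:
\begin{itemize}
\item[(i)] the inclusion of each fiber of $\rho$ into the corresponding
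homotopy fiber is a homotopy equivalence;
\item[(ii)] if $A\subset\pscmt{\partial M}$ is contractible and $a\in A$, then
the inclusion $\rho^{-1}(a)\rightarrow\rho^{-1}(A)$ is a homotopy equivalence.
\end{itemize}
\end{thm}

Statement (i) is the form in which the theorem is proved in \cite{Che06}.
Statement (ii) is \cite[Theorem 1.2]{Che06} without the hypothesis that $A$ is
a topological manifold.

\section{Proofs of Theorems}

Put $E=\pscm{M}$, $B=\pscm{\partial M}$, $I=[0,1]$ and
$C=\partial M\times[-1/2,0]\subset M$. We use three facts about scalar
curvature. It is a local isometry invariant. A product $h+dt^2$ is psc if and
only if $h$ is. Finally, on a compact manifold, with or without boundary, the
psc metrics form an open subset of the space of all smooth symmetric
$2$-tensors.

\begin{lem}\label{stretch}
There is a continuous map $E\times I\rightarrow E$,
$(g,\lambda)\mapsto g_\lambda$, such that
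\[
g_0=g,\qquad \rho(g_\lambda)=\rho(g),\qquad g_1|_C=\rho(g)+dt^2 .
\]
\end{lem}

\begin{proof}
Extend $g$ by $\rho(g)+dt^2$ to a smooth psc metric $\hat g$ on
$\hat M=M\cup(\partial M\times[0,1])$. Fix a smooth nondecreasing function
$\psi$ with $\psi(t)=0$ for $t\le-3/4$ and $\psi(t)=1$ for $t\ge-1/2$. Define
embeddings $\Phi_\lambda\colon M\rightarrow\hat M$ by
$\Phi_\lambda(y,t)=(y,t+\lambda\psi(t))$ on the collar and by the identity
elsewhere. Set $g_\lambda=\Phi_\lambda^*\hat g$. This is a psc metric, and the
required properties hold because $\Phi_0$ is the inclusion and $\Phi_\lambda$
translates $C$ by $\lambda$.

To check continuity, take the norms with respect to a reference metric that is
a product near $\partial M$ and on the attached cylinder. Then
$\|\hat g-\hat g'\|_k=\|g-g'\|_k$ for $g,g'\in E$. Since $\Phi$ is smooth on
the compact manifold $M\times I$, the chain rule gives
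$\|g_\lambda-g'_\lambda\|_k\le c_k\|g-g'\|_k$ with $c_k$ independent of
$\lambda$, and $\lambda\mapsto g_\lambda$ is continuous for each fixed $g$.
Together these give joint continuity.
\end{proof}

\begin{lem}\label{slice}
There are an open neighborhood $W$ of the diagonal in $B\times B$ and a
continuous map
\[
\phi\colon\{(g,h)\in E\times B\mid(\rho(g),h)\in W\}\rightarrow E
\]
such that $\rho(\phi(g,h))=h$ and $\phi(g,\rho(g))=g$.
\end{lem}

\begin{proof}
Fix a smooth function $\chi$ with $\chi(t)=0$ for $t\le-1/2$ and $\chi(t)=1$
for $t\ge-1/4$. For $(g,h,\lambda)\in E\times B\times I$ consider the symmetric
$2$-tensor
\[
T_\lambda(g,h)=g_\lambda+\chi(t)\,(h-\rho(g))
\]
on $M$, where the second term is extended by zero outside the collar. It
depends continuously on $(g,h,\lambda)$ and equals $h+dt^2$ near $\partial M$.
So it lies in $\rho^{-1}(h)$ whenever it is a psc metric. Define
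\begin{align*}
W&=\{(h',h)\in B\times B\mid h'+\chi(t)(h-h')+dt^2
   \text{ is a psc metric on }C\},\\
U&=\{(g,h)\in E\times B\mid T_\lambda(g,h)
   \text{ is a psc metric on $M$ for all }\lambda\in I\}.
\end{align*}
Both sets are open, because psc is an open condition and $I$ is compact. The
set $W$ contains the diagonal. The set $U$ contains the graph of $\rho$, since
$T_\lambda(g,\rho(g))=g_\lambda$. This graph is closed in the metrizable space
$E\times B$, so Urysohn's lemma gives a continuous function
$\ell\colon E\times B\rightarrow I$ that is $0$ on the graph and $1$ outside
$U$. Set
\[
\phi(g,h)=T_{\ell(g,h)}(g,h).
\]
Then $\phi$ is continuous and $\phi(g,\rho(g))=g_0=g$.

It remains to see that $\phi(g,h)$ is a psc metric when $(\rho(g),h)\in W$. If
$(g,h)\in U$, this holds by the definition of $U$. Otherwise
$\phi(g,h)=T_1(g,h)$. Outside $C$ this tensor is the psc metric $g_1$. On $C$
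it is $\rho(g)+\chi(t)(h-\rho(g))+dt^2$, which is a psc metric by the
definition of $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $X$ be a disc, and let $G\colon X\rightarrow E$ and
$H\colon X\times I\rightarrow B$ be continuous with $\rho(G(x))=H(x,0)$. By
compactness there is $\delta>0$ such that
\begin{equation}\label{step}
(H(x,s),H(x,s'))\in W\quad\text{whenever }|s-s'|\le\delta .
\end{equation}
Put $L(x,0)=G(x)$ and define, successively for $j=0,1,2,\dots$,
\begin{equation}\label{lift}
L(x,s)=\phi\bigl(L(x,j\delta),H(x,s)\bigr),\qquad
s\in I,\quad j\delta\le s\le(j+1)\delta .
\end{equation}
By induction $\rho(L(x,j\delta))=H(x,j\delta)$. Hence the right-hand side is
defined, by \eqref{step}, and it lies over $H(x,s)$. At $s=j\delta$ it agrees
with the value already chosen, because $\phi(g,\rho(g))=g$. Thus $L$ is a
continuous lift of $H$ starting at $G$. So $\rho$ is a Serre fibration onto its
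image, and therefore a quasifibration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hur}]
Now let $X$ be any space, with $G$ and $H$ as above. We allow $\delta$ to
depend on $x$. Since $B\times B$ is metrizable, there is a continuous function
$w\colon B\times B\rightarrow I$ that is positive exactly on $W$. Put
\[
\delta(x)=\tfrac12\min_{s,s'\in I}
\Bigl(|s-s'|+w\bigl(H(x,s),H(x,s')\bigr)\Bigr).
\]
The expression in parentheses is continuous and positive, and $I\times I$ is
compact, so $\delta$ is continuous and positive. If $|s-s'|\le\delta(x)$, then
$w(H(x,s),H(x,s'))\ge\delta(x)>0$. Hence \eqref{step} holds with
$\delta=\delta(x)$, and \eqref{lift} again defines a lift $L$. By induction on
$j$, it is continuous on each closed set $\{(x,s)\mid s\le j\delta(x)\}$. The
interiors of these sets cover $X\times I$, so $L$ is continuous.

Statements (i) and (ii) hold for every Hurewicz fibration. The first is
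\cite[Proposition 4.65]{Hat02}. For the second, a Hurewicz fibration over a
contractible base is fiber homotopy equivalent to a product
\cite[Corollary 4.63]{Hat02}. Applied over $A$, this identifies the inclusion
in (ii), up to homotopy equivalences, with an inclusion
$\{a\}\times F\rightarrow A\times F$, which is a homotopy equivalence.
\end{proof}

\begin{rem}\label{colim}
Let $E^c\subset E$ be the closed subspace of metrics that are products on
$\partial M\times[-c,0]$. In \cite{EF21} the set $E$ is given the topology of
the colimit of the $E^c$ as $c\rightarrow0$. The same proof gives
Theorem~\ref{main} for that topology. Indeed, a map $G$ from a disc to the
colimit factors through some $E^c$ with $c\le1/4$. The formulas show that
$\phi(g,h)\in E^c$ whenever $g\in E^c$, so the lift \eqref{lift} is a
continuous map into $E^c$.
\end{rem}

\begin{rem}
The proofs apply unchanged to any open, $O(n)$-invariant condition on the
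curvature tensor of $M^n$. One takes $B$ to be the space of metrics $h$ on
$\partial M$ for which $h+dt^2$ satisfies the condition.
\end{rem}

\end{document}
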